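\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newenvironment{proof}[1][Proof]{\par\noindent{\bf #1:} }{\hfill$\square$\vskip.4cm}
\def\ZZ{\mathbb{Z}}
\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}
\def\sE{\mathsf{E}}
\def\tr{\mathrm{tr}\,}
\def\la{\langle}
\def\ra{\rangle}
\def\rl{\rho_{\rm long}}

\begin{document}
\begin{center}
{\Large Bose Condensation without Long Cycles}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We prove that long permutation cycles are not necessary for Bose condensation. In every dimension $d\ge3$ we construct two lattice Bose gases, in stationary ergodic media, which condense at every temperature and chemical potential although the density of particles in infinitely long cycles is zero. The first is the hard-core gas with a random hopping matrix of finite second moment. Its condensate density can be made arbitrarily close to the largest possible value, while its cycle length distribution decays faster than any power. The second is a nearest neighbour Bose--Hubbard model with integrable hopping and on-site repulsion. Both consist of islands joined by single file wires, which transmit the phase but not the particles. The proof combines a coherent state variational principle with an exact solution for the wire. We discuss what remains open for translation invariant gases.
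\end{abstract}

\section{Introduction}

Feynman \cite{F} explained the $\lambda$ transition by the appearance of permutation cycles of unbounded length in the partition function, and Penrose and Onsager \cite{PO} linked such cycles to condensation. The link was proved for the free and mean field gases by S\"ut\H{o} \cite{S1}; see also \cite{BCMP}. Dorlas, Martin and Pul\'e \cite{DMP} showed that in the perturbed mean field model the density $\rl$ of particles in long cycles equals the condensate density $\rho_c$. They conjectured that this holds much more generally, in particular for local pair interactions. Boland and Pul\'e \cite{BP} found that the two densities differ for hard-core bosons with infinite range hopping, although they become positive together. Ueltschi \cite{U} argued that a crystal can have long cycles and no condensate.

The converse, that a condensate needs long cycles, has remained the accepted part of the picture \cite{CK,S2,K}. Recent work proves condensation in the dilute hard sphere gas \cite{OA} and the existence of infinite cycles in the interchange process \cite{Kl}, but does not address this implication. Here we show that it is false in general. We give two interacting gases with $\rho_c>0$ and $\rl=0$ at all temperatures and chemical potentials. In one, the interaction is the usual hard core and only the one-particle Hamiltonian is random. In the other, all terms are on-site or nearest neighbour. To our knowledge these are the first such examples. The media are stationary and ergodic, but they are specially constructed and their hopping amplitudes are unbounded. We do not settle the translation invariant case.

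Section 2 defines the cycle statistics of a lattice gas. Section 3 presents the models, whose arrangement is inspired by Dyson's hierarchical ferromagnet \cite{D}, and states the theorems. In Section 4 we deduce condensation from an estimate on the phases of neighbouring islands. In Section 5 we deduce the absence of long cycles from an estimate on the motion in a wire. The two estimates are proved in Section 6. The tools are the coherent state bounds of Berezin and Lieb \cite{B,L,LSY}, the Jordan--Wigner solution of the XY chain with boundary fields \cite{LSM,BW}, and complex gauge transformations as in \cite{MS,KT}. Section 7 contains concluding remarks.

\section{Cycle statistics}

\subsection{Path representation of the partition function}

On a finite set $\Lambda\subset\ZZ^d$ consider the Hamiltonian
\begin{equation}\label{H}
H=-\sum_{x\ne y}t_{xy}\,a_x^*a_y+\sum_x\Big(\tfrac12U_xn_x(n_x-1)+(V_x-\mu)n_x\Big),
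\end{equation}
where $n_x=a_x^*a_x$, $t_{xy}=t_{yx}\ge0$ and $0<U_x\le\infty$. We call $x$ a hard-core site if $U_x=\infty$. The Gibbs state at inverse temperature $\beta$ is denoted by $\la\,\cdot\,\ra$.

Let $H^N$ be the corresponding operator for $N$ labelled particles, with pair potential $U_x\delta_{xy}$, and let $P_\pi$ permute the labels. The partition function is
\begin{equation}
\Xi=\sum_{N\ge0}\frac1{N!}\sum_{\pi\in S_N}\tr\big[P_\pi e^{-\beta H^N}\big].
\end{equation}
Expanding in the hopping turns each trace into an integral over $N$ paths on $[0,\beta]$, where path $i$ ends at the starting point of path $\pi(i)$. A jump from $x$ to $y$ has weight $t_{xy}\,ds$, and the diagonal part of $H$ gives the usual exponential factor. All weights are positive, so we obtain a probability measure $\PP$ on paths and permutations, with expectation $\EE$.

We shall need one general bound. Let $x,y$ be hard-core sites. Let $j_+$ and $j_-$ count the jumps from $x$ to $y$ and from $y$ to $x$ in a time interval of length $u$. For real $\lambda_\pm$,
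\begin{equation}\label{jumps}
\EE\,e^{\lambda_+j_++\lambda_-j_-}\le\exp\Big\{u\,t_{xy}\,\big|\tfrac12(e^{\lambda_+}+e^{\lambda_-})-1\big|\Big\}.
\end{equation}
Indeed, the left side equals $\Xi^{-1}\tr[e^{-(\beta-u)H}e^{-u(H-G)}]$ with
\[
G=t_{xy}\big((e^{\lambda_+}-1)a_y^*a_x+(e^{\lambda_-}-1)a_x^*a_y\big).
\]
Now use the Trotter formula, H\"older's inequality for traces, and the bound $\|e^{sG}\|\le e^{s\|G+G^*\|/2}$. Letting $\lambda_+=\lambda_-\downarrow0$ in (\ref{jumps}) shows that the bond is used at all with probability at most $\beta t_{xy}$.

\subsection{Long cycles and the condensate}

Let $\Lambda_L=[-L,L]^d\cap\ZZ^d$, and let $\rho_L(q)$ be the expected number of cycles of length $q$ per site of $\Lambda_L$. Following \cite{DMP}, put
\begin{equation}
\rl=\lim_{Q\to\infty}\limsup_{L\to\infty}\sum_{q>Q}q\rho_L(q).
\end{equation}
The reduced density matrix $\gamma_L(x,y)=\la a_x^*a_y\ra$ has nonnegative entries. We measure off-diagonal long range order and the occupation of the zero momentum mode by
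\begin{equation}
\rho_c=\liminf_{R\to\infty}\liminf_{L\to\infty}\sum_{x,y\in\Lambda_R}\frac{\gamma_L(x,y)}{|\Lambda_R|^2},
\qquad
\nu_c=\liminf_{L\to\infty}\sum_{x,y\in\Lambda_L}\frac{\gamma_L(x,y)}{|\Lambda_L|^2}.
\end{equation}
If all sites are hard-core, then $\sum_{x,y\in\Lambda}a_x^*a_y\le(|\Lambda|+1)^2/4$, so $\rho_c\le1/4$.

\section{The hierarchical models}

\subsection{Cells}

Let $d\ge3$. For $n\ge1$ let $i(n)\in\{1,\dots,d\}$ be congruent to $n$ modulo $d$. Put $L_j(0)=1$, and obtain $L_1(n),\dots,L_d(n)$ from the values at $n-1$ by doubling the one with index $i(n)$.

Let $\xi$ be a vector of $d$ independent, Haar distributed $2$-adic integers. The hyperplanes $x_j=k$ with $k\equiv\xi_j$ modulo $L_j(n)$ cut space into closed boxes of volume $2^n$, which we call $n$-cells. Translations act ergodically on $\xi$. Almost surely no $\xi_j$ is an ordinary integer, and then every finite set lies in the interior of some cell.

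An $n$-cell $D$ is the union of two $(n-1)$-cells, its children, and it has a parent $D^+$. Put $r_n=2^{\lfloor n/d\rfloor-1}$. The sides of $D$ have length $2r_n$ or $4r_n$. The centres of $D$ and $D^+$ are at distance $r_n$ along the axis $i(n+1)$.

Let $D^\circ$ be the set of lattice sites in the interior of $D$. Let $F_D\subset D^\circ$ consist of those on the common face of the two children. The sets $F_D$ are pairwise disjoint, and $D^\circ$ meets $F_{D'}$ only if $D'\subset D$. We write $\kappa(x)$ for the largest $k$ such that $x$ is on the boundary of a $k$-cell.

\subsection{Islands and wires}

Fix an integer $n_0$, large enough in terms of $d$ for the choices below to be possible. Each $n$-cell $D$ with $n\ge n_0$ carries an \emph{island} $I_D$ and a \emph{wire} $W_D\subset F_D$. The wire is an ordered set of $\ell_n-1$ sites, where $\ell_n$ is even. Put
\begin{equation}
t_n=\ell_n^{7/4},\qquad J_n=\ell_n^{1/2}.
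\end{equation}
Consecutive sites of $W_D$ are joined with amplitude $t_n$. Each island $I$ has a size $M$ and a normalized annihilation operator $b_I$. The first site of $W_D$ is coupled to $I=I_D$, and the last to $I=I_{D^+}$, by the term
\begin{equation}\label{contact}
-t_n(a_x^*b_I+b_I^*a_x),
\end{equation}
where $x$ is that site. Unless stated otherwise, sites are hard-core and $V_x=0$.

\medskip\noindent
{\bf Model A (hard-core gas).} Take $\ell_n=2n^{12}$. Choose $W_D$, and a disjoint set $I_D$ of $\lceil\ell_n^{3/2}\rceil$ sites, in $F_D$ by a fixed rule. For $n=n_0$ take instead $I_D=D^\circ\setminus W_D$. Put
\[
M=|I|,\qquad b_I=\frac2M\sum_{x\in I}a_x,
\]
and join any two sites of $I_D$ with amplitude $J_n/M$.

\medskip\noindent
{\bf Model B (nearest neighbour Bose--Hubbard gas).} Take $\ell_n=r_n$. The wire $W_D$ consists of the sites strictly between the centres of $D$ and $D^+$. The island $I_D$ is the centre $o$ of $D$, with
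\[
M=\ell_n^{3/2},\qquad b_I=M^{-1/2}a_o,\qquad U_o=J_n/M,\qquad V_o=-J_n.
\]
The nearest neighbour bonds at $o$ not covered by (\ref{contact}) have amplitude $1$.

\medskip
In both models, each remaining nearest neighbour bond $\{x,y\}$ is called \emph{weak}. It has amplitude $e^{-\kappa^2}$, where $\kappa=\max\{n_0,\kappa(x),\kappa(y)\}$. All other amplitudes vanish. Thus the coefficients in (\ref{H}) are stationary and ergodic, and $t_{xy}>0$ on every nearest neighbour bond.

Write a bar for the average over $\xi$, and note that $2^n\ge(2r_n)^d$. In Model A, an $n$-cell with $n>n_0$ contributes bonds of length $O(r_n)$ and total amplitude $O(n^{33})$. Hence
\begin{equation}
\overline{\sum_y|y|^p\,t_{0y}}<\infty\quad(0\le p<d),\qquad\overline{\Big(\sum_yt_{0y}\Big)^k}<\infty\quad(k\ge1).
\end{equation}
In Model B an $n$-cell contributes total amplitude $O(r_n^{11/4})$, so $\sum_yt_{0y}$ has finite mean. The same is true of $V_0$.

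We record the geometric fact on which the proofs rest. For an $n$-cell $D$, put $A_D=D^\circ\setminus W_D$. Let $\mathcal R_D$ be the set of weak bonds with $\kappa\ge n-1$ and an endpoint in $D^+$. Their total amplitude is $O(e^{-n^2/2})$. They include every weak bond that leaves $D^\circ$ or touches $W_D$, $I_D$ or $I_{D^+}$. In Model B the neighbours of the centre of a cell of level above $n_0$ lie in its set $F$ or are the last sites of its children's wires. Therefore:

\begin{quote}
(S) When $\mathcal R_D$ is deleted, $A_D$ is joined to the exterior of $D^\circ$ only through $W_D$, and $W_D$ is joined to other sites only by its two terms (\ref{contact}).
\end{quote}
We denote by $H^D$ the Hamiltonian with $\mathcal R_D$ deleted.

\subsection{Results}

From now on $C$ and $c$ are positive constants that depend only on $d$, $\beta$ and $\mu$. In particular they do not depend on $n_0$, $n$, $\xi$ or $\Lambda$.

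\begin{theorem}\label{T1}
In both models, for almost every $\xi$, for every $\beta>0$ and every real $\mu$, the particle density in $\Lambda_L$ is bounded as $L\to\infty$, and
\[
\rho_c>0,\qquad\nu_c>0,\qquad\rl=0.
\]
\end{theorem}

\begin{theorem}\label{T2}
In Model A, for almost every $\xi$, one has $\rho_c\ge\frac14-C/n_0$ and
\[
\limsup_{L\to\infty}\sum_{q>Q}q\rho_L(q)\le Ce^{-c(\log Q)^2}\qquad(Q\ge2^{n_0+2}).
\]
\end{theorem}

The mechanism is a separation of two scales. A wire of length $\ell$ and amplitude $t$ couples the phases at its ends with an energy of order $t/\ell=\ell^{3/4}$, which is large. During the time $\beta$, the net number of particles crossing one of its bonds is at most of order $\sqrt t=\ell^{7/8}$. This is small compared with the number of particles in the wire, and they cannot overtake each other. Sections 4 and 5 make the two statements precise.

\section{The variational principle}

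We attach a classical variable $\zeta$ to each island by means of coherent states. Recall that the lower symbol of an operator $K$ is $K^-(\zeta)=\la\zeta|K|\zeta\ra$. An upper symbol is a function $K^+$ with $K=\int K^+(\zeta)|\zeta\ra\la\zeta|\,d\zeta$.

In Model A an island consists of $M$ spins $\frac12$, with total spin $\mathbf S$ and $b_I=2S^-/M$. Decompose its Hilbert space into irreducible representations. The variable $\zeta$ specifies one of these, of spin $S$ say, and a unit vector $\Omega$. On each representation $d\zeta=(2S+1)d\Omega/4\pi$, so the total mass is $2^M$. The lower symbol of $b_I$ is
\[
z=\frac{2S}M(\Omega_1-i\Omega_2),\qquad|z|\le1 .
\]
In Model B we use the usual coherent states $|\alpha\ra$, with $d\zeta=d^2\alpha/\pi$ and $z=\alpha/\sqrt M$.

In both cases write $z=|z|e^{i\phi}$. In Model A, $\phi$ is the argument of $\Omega_1-i\Omega_2$, also when $S=0$. An upper symbol of $b_I$ is $z$ itself in Model B, and differs from $z$ by at most $2/M$ in Model A.

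For a bounded function $f$ of the variables of the islands contained in $\Lambda$, let $\hat f$ be the operator with upper symbol $f$. The formula $\sE f=\la\hat f\ra$ defines a joint probability distribution for these variables.

\begin{proposition}\label{P1}
Let $D$ be an $n$-cell, $n\ge n_0$, and let $z_D$, $\phi_D$ refer to $I_D$.
\begin{enumerate}
\item[(a)] If $I_D\subset\Lambda$, then $\sE(|z_D|^2-1)^2\le C\ell_n^{-1/4}$.
\item[(b)] If all sites of $D^+$ are in $\Lambda$, then $\sE\big(1-\cos(\phi_D-\phi_{D^+})\big)\le C\ell_n^{-1/4}$.
\end{enumerate}
\end{proposition}

The proof, in Section 6, uses the Gibbs variational principle to replace two islands by classical variables. The cost in free energy is of order $\ell^{1/2}$, against a phase coupling of order $\ell^{3/4}$. The cost does not depend on the rest of the system, so the estimate holds at every level and uniformly in the volume.

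\medskip
\begin{proof}[Proof of condensation in Theorems \ref{T1} and \ref{T2}]
Let $D\ne D'$ be $n$-cells inside a cell whose sites are all in $\Lambda$. Join them through their ancestors. In both models $\ell_k\ge ck^{12}$, so the triangle inequality in $L^2(\sE)$ gives
\[
\|z_D-z_{D'}\|_2\le C\sum_{k\ge n}\ell_k^{-1/8}\le Cn^{-1/2},\qquad\big|\,\|z_D\|_2-1\big|\le Cn^{-3/2}.
\]
Since $2\,\mathrm{Re}\,\bar zz'=|z|^2+|z'|^2-|z-z'|^2$, it follows that
\begin{equation}
\la b_{I_D}^*b_{I_{D'}}\ra\ge1-C/n .
\end{equation}
The sum of $\gamma_L(x,y)$ over $x\in I_D$ and $y\in I_{D'}$ is $w_n$ times this expectation. Here $w_n=M^2/4$ in Model A and $w_n=M$ in Model B. All other entries of $\gamma_L$ are nonnegative.

The cube $\Lambda_R$ contains $(1+o(1))2^{-n}|\Lambda_R|$ cells of level $n$. For large $L$ they lie in a common cell inside $\Lambda_L$. Hence
\begin{equation}\label{rc}
\rho_c\ge4^{-n}w_n(1-C/n)\qquad(n\ge n_0),
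\end{equation}
which is positive for large $n$. The cube $\Lambda_L$ contains a cell of volume at least $c|\Lambda_L|$, and restricting the sum to that cell gives $\nu_c>0$. Finally, in Model A at level $n_0$ we have $2^{-n_0}M\ge1-C/n_0$, so (\ref{rc}) gives $\rho_c\ge\frac14-C/n_0$.
\end{proof}

\section{The single file argument}

Let $\mathcal G_D$ be the event that no bond of $\mathcal R_D$ is used, and that some particle stays in $W_D$ throughout $[0,\beta]$ and ends at its starting site. By (S) and the hard core, no particle can pass from one side of this particle to the other. So on $\mathcal G_D$, every cycle through $A_D$ is contained in $D^\circ$.

\begin{proposition}\label{P2}
Let $D$ be an $n$-cell, $n\ge n_0$, such that all sites of $D^+$ are in $\Lambda$. Then $\PP(\mathcal G_D^c)\le Ce^{-cn^2}$.
\end{proposition}

\begin{proof}[Proof of the remaining part of Theorem \ref{T1}]
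Put $w(x)=M$ if $x$ is an island of Model B, and $w(x)=1$ otherwise. In Model B the upper symbol of $(n_o+1)(n_o+2)$ is $M^2|z|^4$. Proposition \ref{P1}(a) therefore gives $\la n_x^2\ra^{1/2}\le Cw(x)$ for all $x$. Since $\sum_k2^{-k}r_k^{3/2}<\infty$, the stationary field $w$ has finite mean, and $\sum_{x\in D^\circ}w(x)\le C2^n$ for an $n$-cell $D$. By the ergodic theorem the particle density is bounded.

Fix $n$ and an $n$-cell $D$ as in Proposition \ref{P2}. Let $N_D$ be the number of particles in $D^\circ$ at time $0$, so that $\EE N_D^2\le C4^n$. The expected number of particles in $A_D$ whose cycle is longer than $Q$ is at most
\[
\EE\big[N_D\,1_{\mathcal G_D^c}\big]+\EE\big[N_D\,1_{\{N_D>Q\}}\big]\le C2^n\big(e^{-cn^2}+2^n/Q\big).
\]
Sum over $D$, and bound the contribution of every other site by $Cw(x)$. By the ergodic theorem, a boundary layer of fixed width contributes nothing in the limit. Letting $L\to\infty$ and then $Q\to\infty$,
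\[
\rl\le Ce^{-cn^2}+C\,\overline{w(0)\,1\{0\notin A_D\text{ for every $n$-cell }D\}}.
\]
The indicator vanishes when $n>\kappa(0)+1$. So the right side tends to zero as $n\to\infty$, by dominated convergence.
\end{proof}

\begin{proof}[Proof of the tail bound in Theorem \ref{T2}]
It suffices to take $Q=2^n$ with $n\ge n_0+2$. We bound the probability that a site $x$ carries a particle whose cycle is longer than $Q$. As before we may discard a boundary layer of any fixed width.

If $x\in A_D$ for an $n$-cell $D$, the probability is at most $\PP(\mathcal G_D^c)$. Suppose next that $x$ is in no such set and in no island or wire. Then $\kappa(x)\ge n$ and all bonds at $x$ are weak, so the probability is at most $2d\beta e^{-n^2}$.

Otherwise $x\in I_D\cup W_D$ for a $k$-cell $D$ with $k\ge n$. Five wires are attached to $I_D$ or $I_{D^+}$. If the event $\mathcal G$ occurs for all five, the cycle of $x$ stays within these wires and the two islands, which have at most $Ck^{18}$ sites. For the finitely many $k$ with $Ck^{18}\le Q$, Proposition \ref{P2} again gives the bound $Ce^{-cn^2}$. The islands and wires of all higher levels have density at most $C\sum_{k>c2^{n/18}}k^{18}2^{-k}\le Ce^{-cn^2}$.
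\end{proof}

\section{Proofs}

It remains to prove Propositions \ref{P1} and \ref{P2}. Fix an $n$-cell $D$, and write $\ell=\ell_n$, $t=t_n$ and $m=\ell-1$. Note that $\ell_n\le\ell_{n+1}\le C\ell_n$.

\subsection{The islands}

Let $\mathcal I$ consist of those of the islands $I_D$, $I_{D^+}$ which are contained in $\Lambda$. Let $H^\mp(\zeta)$ be the lower and upper symbols of $H^D$ with respect to these islands. They are operators on the remaining sites. We first compute them for one island, with parameters $J$ and $M$.

In Model A, $H^D$ depends on the island only through $\mathbf S$. Up to a constant, its internal part is $-\frac JM(S_1^2+S_2^2)-\mu S_3$. The lower and upper symbols of $\mathbf S$ are $S\Omega$ and $(S+1)\Omega$. Those of $S_3^2$ are \cite{L}
\[
S(S-\tfrac12)\Omega_3^2+\tfrac12S\qquad\text{and}\qquad(S+1)(S+\tfrac32)\Omega_3^2-\tfrac12(S+1).
\]
In Model B the lower symbol of the internal part is $\frac12JM(|z|^2-1)^2-\mu M|z|^2$, up to a constant. The upper symbol exceeds the lower one by $J/M+J+\mu-2J|z|^2$. Since $t/M\le C\ell^{1/4}$, in both models
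\begin{equation}\label{symb}
\|H^+(\zeta)-H^-(\zeta)\|\le C\ell^{1/2}\sum_{I\in\mathcal I}(1+|z_I|^2).
\end{equation}

Let $\nu$ be the probability measure proportional to $\tr e^{-\beta H^-(\zeta)}\,d\zeta$. For $I\in\mathcal I$ put $Y_I=\frac18\beta JM(|z_I|^2-1)^2$.

\begin{lemma}\label{L1}
For $I\in\mathcal I$, and for every bounded function $f$ of the variables of the islands in $\mathcal I$,
\begin{align}
\int e^{Y_I}d\nu&\le\exp\big(C\ell^{-1/4}JM\big),\label{Y}\\
\sE f&\le\frac12\log\int e^{2f}d\nu+C\ell^{1/2}.\label{var}
\end{align}
\end{lemma}

\begin{proof}
Fix the variable of the other island, if there is one. The terms of $H^-(\zeta)$ coupling $I$ to other sites have norm at most $Ct|z|$. So the conditional density of the variable of $I$ is proportional to $e^{-\beta\mathcal E+g}$, where $|g|\le C(t+M)(1+|z|^2)$ and
\[
\mathcal E=\tfrac14JM(1-|z|^2)\ \text{ in Model A},\qquad
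\mathcal E=\tfrac12JM(|z|^2-1)^2\ \text{ in Model B}.
\]
In both cases $\beta\mathcal E\ge2Y_I$. Hence
\[
\int e^{Y_I-\beta\mathcal E+g}d\zeta\le\int e^{-Y_I+C(t+M)(1+|z|^2)}d\zeta\le e^{C(t+M)}.
\]
In Model A the last step uses $|z|\le1$ and the total mass $2^M$. In Model B it follows by completing the square, because $t+M\le CJM$.

For the normalization, use the set $\{S=M/2,\ |\Omega_3|\le J^{-1/2}\}$ in Model A, and the set $\{||z|^2-1|\le J^{-1/2}\}$ in Model B. It has measure at least $1$, and on it $\mathcal E\le M$ and $|z|\le2$. So $\int e^{-\beta\mathcal E+g}d\zeta\ge e^{-C(t+M)}$. As $t+M\le C\ell^{-1/4}JM$, this proves (\ref{Y}).

The Berezin--Lieb inequalities \cite{B,L}, in the operator valued form of \cite{LSY}, state that
\[
\int\tr e^{-K^-(\zeta)}d\zeta\le\tr e^{-K}\le\int\tr e^{-K^+(\zeta)}d\zeta .
\]
The first is Jensen's inequality in the vectors $|\zeta\ra\otimes\psi$, with $\psi$ an eigenvector of $K^-(\zeta)$. The second is Jensen's inequality in the eigenvectors of $K$. In Model A we apply them in each irreducible representation.

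By the Gibbs variational principle, $\sE f\le\log\tr e^{-\beta H+\hat f}-\log\tr e^{-\beta H}$. Replacing $H$ by $H^D$ in both terms costs at most $2\beta\|H-H^D\|\le C$. The Berezin--Lieb inequalities and (\ref{symb}) then give
\begin{equation}\label{var0}
\sE f\le C+\log\int\exp\Big(f+C\ell^{1/2}\sum_{I\in\mathcal I}(1+|z_I|^2)\Big)d\nu .
\end{equation}
For $0\le a\le C\ell^{1/2}$ we have
\[
a|z_I|^2\le a+\frac{Y_I}M+\frac{2a^2}{\beta J}.
\]
By (\ref{Y}) and Jensen's inequality, $\int e^{Y_I/M}d\nu\le e^{CJ}$. Hence $\int e^{a|z_I|^2}d\nu\le e^{C\ell^{1/2}}$, and H\"older's inequality in (\ref{var0}) gives (\ref{var}).
\end{proof}

\begin{proof}[Proof of Proposition \ref{P1}(a)]
Apply (\ref{var}) to $f=\min\{Y_I/2,k\}$ with $I=I_D$. Use (\ref{Y}), let $k\to\infty$, and divide by $JM\ge\ell^2$.
\end{proof}

This proof is unchanged if weak bonds are deleted or the chemical potential is altered on a wire. So $\la b_I^*b_I\ra\le C$ also holds in the Gibbs states of these modified Hamiltonians.

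\subsection{The wires}

Number the sites of $W_D$ by $1,\dots,m$, and put
\[
T=-t\sum_{j=1}^{m-1}(a_j^*a_{j+1}+a_{j+1}^*a_j),\qquad N_W=\sum_{j=1}^mn_j .
\]

\begin{lemma}\label{L2}
Consider the Gibbs state of $T-\mu'N_W+B+H'$, where $|\mu'|\le|\mu|+1$, $H'$ acts outside the wire, and $B$ is linear in $a_1,a_m$ and their adjoints. If $|\la B\ra|\le Ct$, then $|\la N_W\ra-m/2|\le C\ell^{1/2}$.
\end{lemma}

\begin{proof}
Let $E_0$ be the lowest eigenvalue of $T$. As a trial state, take the reduced Gibbs state outside the wire, tensored with a ground state of $T$ of definite particle number. In this state $B$ has zero expectation. By subadditivity, its entropy is lower than that of the Gibbs state by at most $m\log2$. The variational principle gives
\[
\la T\ra-E_0\le|\la B\ra|+|\mu'|m+\beta^{-1}m\log2\le Ct .
\]
The operator $T$ describes free fermions with levels $-2t\cos(\pi j/\ell)$, $1\le j\le m$ \cite{LSM}. In the sector $|N_W-m/2|=k+\frac12$ it therefore exceeds $E_0$ by at least
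\[
2t\sum_{j=1}^k\sin(\pi j/\ell)\ge2tk(k+1)/\ell .
\]
Thus $(N_W-m/2)^2\le\frac14+\ell(T-E_0)/2t$, and the claim follows.
\end{proof}

Next we couple the wire to two classical islands with phase difference $\theta$. Let
\[
H_\theta=T-h(a_1^*+a_1)-h'(e^{i\theta}a_m^*+e^{-i\theta}a_m),\qquad Z_\mu(\theta)=\tr e^{-\beta(H_\theta-\mu N_W)} .
\]

\begin{lemma}\label{L3}
If $h,h'\in[t/2,2t]$, then for all $\theta$
\[
Z_\mu(\theta)\le\exp\Big(C\ell^{1/2}-\frac\beta{36}\,\ell^{3/4}(1-\cos\theta)\Big)\int_{-\pi}^{\pi}Z_\mu(\theta')\frac{d\theta'}{2\pi}.
\]
\end{lemma}

\begin{proof}
Integrating the bound of Lemma \ref{L2} over the chemical potential gives
\[
\big|\log Z_\mu(\theta)-\log Z_0(\theta)-\beta\mu m/2\big|\le C\ell^{1/2}.
\]
So we may take $\mu=0$, and we write $Z=Z_0$. Since $\|H_\theta-H_0\|\le2t|\theta|$, the average of $Z$ is at least $cZ(0)/t$. Put $\tau=t/2$ and $K=\beta\tau/\ell=\beta\ell^{3/4}/2$. It is enough to show that
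\begin{equation}\label{goal}
Z(\theta)\le4\ell\,Z(0)\,e^{-K(1-\cos\theta)/18}.
\end{equation}

\emph{Step 1: free fermions.} As in \cite{BW}, add spins at $0$ and $m+1$. In terms of Pauli matrices, let
\[
\tilde H=-h\sigma^1_0\sigma^1_1-\tau\sum_{j=1}^{m-1}(\sigma^1_j\sigma^1_{j+1}+\sigma^2_j\sigma^2_{j+1})-h'(\cos\theta\,\sigma^1_m+\sin\theta\,\sigma^2_m)\sigma^1_{m+1}.
\]
The operators $\sigma^1_0$ and $\sigma^1_{m+1}$ are conserved. Hence $\tilde H$ is unitarily equivalent to two copies of $H_\theta\oplus H_{\theta+\pi}$.

Introduce the Majorana operators $u_j=(\prod_{k<j}\sigma^3_k)\sigma^1_j$ and $v_j=(\prod_{k<j}\sigma^3_k)\sigma^2_j$. Then
\[
\sigma^1_j\sigma^1_{j+1}=-iv_ju_{j+1},\qquad\sigma^2_j\sigma^2_{j+1}=iu_jv_{j+1},\qquad\sigma^2_m\sigma^1_{m+1}=iu_mu_{m+1}.
\]
Since $m$ is odd, $\tilde H$ couples consecutive members of the sequence
\[
v_0,\,u_1,\,v_2,\,\dots,\,u_m,\,u_{m+1},\,v_m,\,u_{m-1},\,\dots,\,v_1 ,
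\]
and does not contain $u_0$ or $v_{m+1}$. This sequence is a path with $2\ell$ vertices. Up to signs, its edge weights are
\[
h,\ \underbrace{\tau,\dots,\tau}_{m-1},\ h'\sin\theta,\ h'\cos\theta,\ \underbrace{\tau,\dots,\tau}_{m-1}.
\]
Let $\pm\epsilon_1(\theta),\dots,\pm\epsilon_\ell(\theta)$, with $\epsilon_k\ge0$, be the eigenvalues of its weighted adjacency matrix. The spectrum of $H_\theta\oplus H_{\theta+\pi}$ consists of the $2^\ell$ sums $\sum_k\pm\epsilon_k$. In particular
\begin{equation}
\mathcal Z(\theta):=Z(\theta)+Z(\theta+\pi)=\prod_{k=1}^\ell2\cosh\beta\epsilon_k(\theta).
\end{equation}

\emph{Step 2: the characteristic polynomial.} The polynomial $P_\theta(\omega)=\prod_k(\omega^2+\epsilon_k^2)$ is a sum over the matchings of the path. Each matched edge contributes its squared weight, and each unmatched vertex contributes $\omega$.

Let $p_j$ be the same sum for a path of $j$ vertices with all weights $\tau$. Then $p_0=1$, $p_1=\omega$ and $p_{j+1}=\omega p_j+\tau^2p_{j-1}$. By induction, $p_j^2-p_{j-1}p_{j+1}=(-\tau^2)^j$. Put $\tilde p_j=\omega p_j+h^2p_{j-1}$. Expanding at the vertex $u_{m+1}$,
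\[
P_\theta=\omega\,\tilde p_mp_m+h'^2\sin^2\theta\;\tilde p_{m-1}p_m+h'^2\cos^2\theta\;\tilde p_mp_{m-1}.
\]
Therefore
\[
P_0-P_\theta=h^2h'^2\sin^2\theta\,(p_{m-1}^2-p_{m-2}p_m)=h^2h'^2\tau^{2m-2}\sin^2\theta .
\]
The unique perfect matching gives $P_0(0)=h^2h'^2\tau^{2m-2}$. Thus
\begin{equation}\label{poly}
P_\theta(\omega)=P_0(\omega)-P_0(0)\sin^2\theta .
\end{equation}

At $\theta=0$ the path splits into two paths of $\ell$ vertices. In each of them all weights equal $\tau$, except one at an end. That weight is at least $\tau$, and its edge belongs to the perfect matching. At most $\ell^2$ matchings leave exactly two vertices unmatched, and each has weight at most $\tau^{-2}P_0(0)$. Now $\sum_k\epsilon_k^{-2}$ is the coefficient of $\omega^2$ in $P_\theta$ divided by the constant term. So (\ref{poly}) gives, for $\cos\theta\neq0$,
\begin{equation}\label{gap}
\sum_k\epsilon_k(\theta)^{-2}\le\frac{\ell^2}{\tau^2\cos^2\theta},\qquad\text{and hence}\qquad\beta\epsilon_k(\theta)\ge K|\cos\theta| .
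\end{equation}

\emph{Step 3: the bound.} Let $\omega_j=(j+\frac12)\pi/\beta$. The product formula for $\cosh$ and (\ref{poly}) give
\[
\frac{\mathcal Z(\theta)}{\mathcal Z(0)}=\prod_{j\ge0}\Big(1-\sin^2\theta\,\frac{P_0(0)}{P_0(\omega_j)}\Big).
\]
All factors lie in $[0,1]$. By (\ref{gap}), $P_0(\omega)\le eP_0(0)$ for $0\le\omega\le\tau/\ell$, and this range contains at least $K/\pi-\frac12$ of the $\omega_j$. Hence $\mathcal Z(\theta)\le2\mathcal Z(0)e^{-K\sin^2\theta/9}$.

The matrix elements of $-H_0$ are the absolute values of those of $-H_\pi$. So $Z(\pi)\le Z(0)$, and the ground state energy of $H_0$ does not exceed that of $H_\pi$. The first fact yields
\begin{equation}\label{even}
Z(\theta)\le\mathcal Z(\theta)\le4Z(0)e^{-K\sin^2\theta/9},
\end{equation}
which proves (\ref{goal}) when $\cos\theta\ge0$.

For $|\theta|<\pi/2$, the lowest eigenvalue $-\sum_k\epsilon_k$ of $H_\theta\oplus H_{\theta+\pi}$ is simple, by (\ref{gap}). At $\theta=0$ it belongs to the first summand, and by continuity it does so on the whole interval. Therefore
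\[
Z(\theta+\pi)\le\mathcal Z(\theta)-e^{\beta\sum_k\epsilon_k}\le\mathcal Z(\theta)\sum_ke^{-2\beta\epsilon_k}\le\ell\,\mathcal Z(\theta)e^{-2K\cos\theta}.
\]
Together with (\ref{even}), this gives $Z(\theta+\pi)\le4\ell Z(0)e^{-K/9}$. That proves (\ref{goal}) in the remaining case.
\end{proof}

\subsection{Proof of the two estimates}

Both remaining statements are trivial for bounded $\ell$, after increasing $C$. So we assume that $\ell$ is large.

\medskip
\begin{proof}[Proof of Proposition \ref{P1}(b)]
Here $\mathcal I$ contains both islands. Let $\zeta,\zeta'$ be their variables and $\theta=\phi'-\phi$. By (S), $H^-(\zeta,\zeta')$ is a sum of three commuting operators. They act on the remaining sites of $A_D$, on the wire, and on the remaining sites outside $D^\circ$. By gauge invariance,
\[
\tr e^{-\beta H^-(\zeta,\zeta')}=\Phi(\zeta)\,\Phi'(\zeta')\,Z_\mu(\theta),\qquad h=t|z|,\quad h'=t|z'|,
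\]
where $\Phi$ and $\Phi'$ do not depend on $\phi$ or $\phi'$. So under $\nu$, given all variables other than the two phases, $\theta$ has density proportional to $Z_\mu(\theta)$.

Take $f=\frac\beta{72}\ell^{3/4}(1-\cos\theta)$. When $|z|,|z'|\in[\frac12,2]$, Lemma \ref{L3} bounds the conditional expectation of $e^{2f}$ by $e^{C\ell^{1/2}}$. By (\ref{Y}) and $JM\ge\ell^2$, the complementary event has $\nu$-probability at most $2e^{-c\ell^2}$, and $2f\le C\ell^{3/4}$ everywhere. Hence $\int e^{2f}d\nu\le e^{C\ell^{1/2}}$. Now (\ref{var}) gives $\sE f\le C\ell^{1/2}$, which is the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P2}]
By Section 2.1, a bond of $\mathcal R_D$ is used with probability at most $Ce^{-n^2/2}$. Given that none is used, the paths are distributed according to the measure for $H^D$. We work with this measure from now on.

Let $Q_1(s)$ and $Q_2(s)$ be the net numbers of jumps in $[0,s]$ from site $1$ to site $2$, and from site $m-1$ to site $m$. By (S), removing either bond disconnects the system, so $Q_1(\beta)=Q_2(\beta)=0$.

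For $|\lambda|\le1$, (\ref{jumps}) gives $\EE e^{\lambda Q_i(s)}\le e^{\beta t\lambda^2}$. With $\lambda=\pm\ell/(80\beta t)$ this yields
\[
\PP\big(|Q_i(s)|>\ell/40\big)\le2e^{-c\ell^2/t}=2e^{-c\ell^{1/4}}.
\]
Divide $[0,\beta]$ into $\lceil t\rceil$ equal intervals. By (\ref{jumps}) with $\lambda_\pm=1$, the bond is used more than $\ell/40$ times in a given interval with probability at most $Ce^{-\ell/40}$. So outside an event of probability $Ce^{-c\ell^{1/4}}$,
\begin{equation}\label{cur}
|Q_1(s)|\le\ell/20\quad\text{and}\quad|Q_2(s)|\le\ell/20\qquad\text{for all }s\in[0,\beta].
\end{equation}

Next, let $\la\,\cdot\,\ra_u$ be the Gibbs state of $H^D+uN_W$, for $0\le u\le1$. Lemma \ref{L2} applies to it, because $\la b_I^*b_I\ra_u\le C$ for both islands. Hence
\[
\EE\exp\Big(-\int_0^\beta N_W(s)\,ds\Big)=\exp\Big(-\beta\int_0^1\la N_W\ra_u\,du\Big)\le e^{-\beta m/2+C\ell^{1/2}} .
\]
So outside an event of probability $e^{-c\ell}$, the time average of $N_W$ is at least $9m/20$. Together with (\ref{cur}), this shows that the segment $\{2,\dots,m-1\}$ contains at least $\ell/4$ particles at time $0$.

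Follow the middle one of these particles. Initially it has at least $\ell/8-1>\ell/20$ particles of the segment on each side. As long as it stays in the segment, the number on its left has changed by $Q_1(s)$ and the number on its right by $-Q_2(s)$. By (\ref{cur}) neither number reaches zero, so the particle never leaves the segment. At time $\beta$ the occupied sites are those of time $0$, and the particle has its original rank among them. It is therefore back at its starting site, and $\mathcal G_D$ occurs.

In both models $\ell_n^{1/4}\ge cn^2$, which completes the proof.
\end{proof}

\section{Concluding remarks}

The reduced density matrix has a path representation with one open cycle, and it is observed in \cite{DMP} that, for repulsive pair potentials, off-diagonal long range order must come from long open cycles. Our examples are consistent with this. What fails is the passage from open cycles to closed ones. An open cycle can run through a wire by shifting the whole file one place, and the estimates of Section 4 indicate that this costs almost nothing. A closed cycle must cross the wire in both directions, which requires the file to be expelled.

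Theorem \ref{T2} excludes every inequality $\rl\ge F(\rho_c)$, with $F$ strictly positive on $(0,\frac14)$, for hard-core gases with stationary hopping of finite second moment. It also shows that no moment of the cycle length need diverge when condensation occurs. Any proof that condensation forces long cycles must therefore use more than positivity of the path measure, repulsion, ergodicity and the finite second moment that enters the usual sum rules. By Model B, finite range does not suffice either.

Both constructions use hopping amplitudes that grow with the level, although in Model A only as a power of the logarithm of the length scale. We do not know whether condensation implies $\rl>0$ when the hopping is bounded and of finite range, or for a translation invariant gas in the continuum with a short range pair potential.

\begin{thebibliography}{99}

\bibitem{F} R. P. Feynman, Atomic theory of the $\lambda$ transition in helium, {\it Phys. Rev.} {\bf 91}, 1291, 1953.

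\bibitem{PO} O. Penrose, L. Onsager, Bose--Einstein condensation and liquid helium, {\it Phys. Rev.} {\bf 104}, 576, 1956.

\bibitem{S1} A. S\"ut\H{o}, Percolation transition in the Bose gas, {\it J. Phys. A} {\bf 26}, 4689, 1993; part II, {\it J. Phys. A} {\bf 35}, 6995, 2002.

\bibitem{BCMP} G. Benfatto, M. Cassandro, I. Merola, E. Presutti, Limit theorems for statistics of combinatorial partitions with applications to mean field Bose gas, {\it J. Math. Phys.} {\bf 46}, 033303, 2005.

\bibitem{DMP} T. C. Dorlas, Ph. A. Martin, J. V. Pul\'e, Long cycles in a perturbed mean field model of a boson gas, {\it J. Stat. Phys.} {\bf 121}, 433, 2005.

\bibitem{BP} G. Boland, J. V. Pul\'e, Long cycles in the infinite-range-hopping Bose--Hubbard model with hard cores, {\it J. Stat. Phys.} {\bf 132}, 881, 2008.

\bibitem{U} D. Ueltschi, Relation between Feynman cycles and off-diagonal long-range order, {\it Phys. Rev. Lett.} {\bf 97}, 170601, 2006; Feynman cycles in the Bose gas, {\it J. Math. Phys.} {\bf 47}, 123303, 2006.

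\bibitem{CK} M. Chevallier, W. Krauth, Off-diagonal long-range order, cycle probabilities, and condensate fraction in the ideal Bose gas, {\it Phys. Rev. E} {\bf 76}, 051109, 2007.

\bibitem{S2} A. S\"ut\H{o}, Simultaneous occurrence of off-diagonal long-range order and infinite permutation cycles in systems of interacting atoms, arXiv:2108.02659.

\bibitem{K} W. K\"onig, The free energy of the interacting Bose gas: a variational description with loops and interlacements, arXiv:2604.14318.

\bibitem{OA} OpenAI, Bose--Einstein condensation at positive temperature in the dilute hard-sphere gas, preprint, github.com/openai/math, 2026.

\bibitem{Kl} A. Klippel, Infinite cycles and the Poisson--Dirichlet law for random interchange, arXiv:2612.42698.

\bibitem{D} F. J. Dyson, Existence of a phase-transition in a one-dimensional Ising ferromagnet, {\it Commun. Math. Phys.} {\bf 12}, 91, 1969.

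\bibitem{B} F. A. Berezin, Covariant and contravariant symbols of operators, {\it Math. USSR Izv.} {\bf 6}, 1117, 1972.

\bibitem{L} E. H. Lieb, The classical limit of quantum spin systems, {\it Commun. Math. Phys.} {\bf 31}, 327, 1973.

\bibitem{LSY} E. H. Lieb, R. Seiringer, J. Yngvason, Justification of $c$-number substitutions in bosonic Hamiltonians, {\it Phys. Rev. Lett.} {\bf 94}, 080401, 2005.

\bibitem{LSM} E. Lieb, T. Schultz, D. Mattis, Two soluble models of an antiferromagnetic chain, {\it Ann. Phys.} {\bf 16}, 407, 1961.

\bibitem{BW} U. Bilstein, B. Wehefritz, The XX-model with boundaries: Part I. Diagonalization of the finite chain, {\it J. Phys. A} {\bf 32}, 191, 1999.

\bibitem{MS} O. A. McBryan, T. Spencer, On the decay of correlations in $SO(n)$-symmetric ferromagnets, {\it Commun. Math. Phys.} {\bf 53}, 299, 1977.

\bibitem{KT} T. Koma, H. Tasaki, Decay of superconducting and magnetic correlations in one- and two-dimensional Hubbard models, {\it Phys. Rev. Lett.} {\bf 68}, 3248, 1992.

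\end{thebibliography}
\end{document}
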